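# Critical points of random definable sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $v(x,\theta)\in\mathbb R^n$ be a $C^1$ map of $n$ unknowns $x$ and a datum $\theta$, definable in an o-minimal structure. For independent data $\theta_1,\ldots,\theta_m$ with bounded densities, we show that the system $\sum_j v(x,\theta_j)=0$ has $O(m^{4n})$ nondegenerate solutions in expectation. Similar bounds hold for all moments and for Betti numbers. Hence, for random or randomly perturbed data, the number of critical points of a definable empirical risk grows only polynomially with the sample size. This applies to Gaussian mixture likelihoods and to sigmoidal networks of fixed architecture, for which the known bounds are exponential in $m^2$. The exponent is optimal up to the factor $4$. For worst-case data, no bound of any growth rate holds in this generality.

## 1 Introduction

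Many estimators in statistics and machine learning are computed by minimizing an *empirical risk*
$$R(x)=\ell(x,\theta_1)+\ldots+\ell(x,\theta_m),$$
where $x\in\mathbb R^n$ collects the parameters of a model and $\theta_1,\ldots,\theta_m$ are the data. If the loss $\ell$ is not convex, a basic question is how the number of critical points of $R$ grows with $m$. When $\nabla_x\ell$ is rational, Bézout's theorem gives $O(m^n)$ nondegenerate ones.

Much less is known for transcendental models. Each datum introduces new exponentials, and Khovanskii's bound [14] is exponential in the square of their number. In 1996, Sontag [18] showed that for generic data, the critical points of the squared error of a sigmoidal network with one hidden layer represent finitely many functions. His bound on their number is $2^{O(m^2)}$ for a fixed network. Bucarelli et al. [8] obtained bounds of the same order for the Betti numbers of the sublevel sets of $R$, for networks of any depth.

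The known lower bounds are polynomial. Auer, Herbster and Warmuth [4] found data for which a single neuron has $\lfloor m/n\rfloor^n$ local minima. Améndola, Drton and Sturmfels [1] asked for bounds on the number of critical points of the Gaussian mixture likelihood. They showed that no bound is independent of $m$, by constructing samples with $m/2$ critical points.

For random data, more is known under additional hypotheses. On a compact parameter set, the critical points of $R$ eventually match those of the population risk, if the latter is a Morse function [16]. This excludes the models above, which have unbounded parameters and degenerate critical points. Kac–Rice formulas express the expected number as an integral [2], whose asymptotics have been studied for generalized linear models with Gaussian data [15].

We show that for typical data the growth is polynomial, for every tame model. Fix an o-minimal expansion of the real field, to which the word *definable* refers; see [10]. An example is the structure generated by $\exp$ and the restricted analytic functions [11, 19]. Let $Q\subseteq(0,1)^p$ be open and definable. We call $\theta_1,\ldots,\theta_m\in Q$ a *$K$-sample* if they are independent and each has a density bounded by $K$. They need not be identically distributed.

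Given a $C^1$ map $v\colon D\to\mathbb R^n$ on an open set $D\subseteq\mathbb R^n\times Q$, put
$$F(x):=v(x,\theta_1)+\ldots+v(x,\theta_m),$$
wherever all terms are defined. Let $N$ be the number of zeros of $F$ that are *nondegenerate*, meaning that $DF$ is invertible there.

**Theorem 1.1.** *Fix a definable family of such maps $v$ and an integer $q\ge1$. There is a constant $C$ such that, for every member of the family, all $m$ and $K$, and every $K$-sample,*
$$\mathbb E\,N^q\ \le\ C\,(Km^4)^{nq}.$$

There is no assumption of analyticity, compactness or transversality. A deterministic term $u(x)$, such as the gradient of a regularizer, may be added to $F$: put $u/m$ into $v$ and regard $1/m$ as a parameter of the family. Since $q$ is arbitrary, the probability that $N>m^{4n+\varepsilon}$ decays faster than any power of $m$, for fixed $K$ and $\varepsilon>0$.

As in the Kac–Rice method, the proof solves the equations for $n$ of the random coordinates. We split the domain according to which terms dominate, and bound the resulting Jacobian minors one at a time by a change of variables. This technique was used for random fewnomial systems by Bürgisser [9]; see also [12]. There the equations are linear in the random quantities, and all terms become bounded after division by the dominant ones.

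In our situation, a summand can be huge and yet hardly depend on its datum. We show that, in a suitable frame, the summands cluster around a bounded number of values. The clusters combine into one definable map, which has their sizes as parameters. What remains is a sum of at most $m$ bounded terms, and Proposition 3.1 deals with equations of this shape.

### 1.1 Sublevel sets and degenerate zeros

We write $b(S)$ for the sum of the Betti numbers of $S$ over a fixed field. Smooth means $C^\infty$. In the next two statements, $C$ depends only on the family and on the integer $q\ge1$, and the data form a $K$-sample.

**Theorem 1.2.** *Fix a definable family of smooth functions $\ell\colon\mathbb R^n\times Q\to\mathbb R$. Let $L$ denote either the number of strict local minima of $R$, or $\sup_{c\in\mathbb R} b(\{R\le c\})$. Then $\mathbb E\,L^q\le C(Km^4)^{nq}$.*

**Theorem 1.3.** *Fix a definable family of smooth maps $v\colon\mathbb R^n\times Q\to\mathbb R^k$, and let $Z\subseteq\mathbb R^n$ be the zero set of $\sum_jv(x,\theta_j)$. Then $\mathbb E\,b(Z)^q\le C(Km^4)^{(n+k)q}$.*

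In o-minimal geometry, the closest earlier result is due to Basu, Lerario and Natarajan [7]. They bound the expected Betti numbers of the zero set of a Kostlan polynomial on a compact definable hypersurface. Their random function is Gaussian and orthogonally invariant, whereas our data enter nonlinearly and have no symmetry.

### 1.2 Networks and mixtures

**Corollary 1.4.** *Let $z_1,\ldots,z_m\in\mathbb R^p$ be independent, with densities at most $K\prod_l(1+z_{l}^2)^{-3/2}$, where $z_l$ runs over the coordinates. Let $R$ be one of the following:*

1. *the squared error on the input–output pairs $z_j$ of a fixed feedforward network with $n$ weights and logistic, $\tanh$ or softplus activations;*
2. *the negative log-likelihood of a mixture of a fixed number of Gaussians in $\mathbb R^p$, with $n$ free parameters.*

*Then the number of nondegenerate critical points, the number of strict local minima, and $\sup_c b(\{R\le c\})$ have expectation $O(K^nm^{4n})$. The number of connected components of the critical set has expectation $O(K^{2n}m^{8n})$.*

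The hypothesis holds for samples from any fixed Gaussian mixture. It also holds, with $K=O(\sigma^{-p})$, for arbitrary points of $[-1,1]^p$ perturbed by Gaussian noise of variance $\sigma^2\le1$.

If the critical points represent finitely many functions, then each component of the critical set represents just one. So the last bound applies to the quantity counted in [18].

### 1.3 Lower bounds and a conjecture

The exponent in Theorem 1.1 cannot be smaller than $n$, and randomness cannot be dispensed with. The second part below is in the spirit of the pathologies in [7, 13].

**Proposition 1.5.**

1. *For the semialgebraic family $v_h(x,\theta)=\big(\frac{x_i-\theta_i}{(x_i-\theta_i)^2+h^2}\big)_{i\le n}$, $h>0$, and uniform data in $(0,1)^n$, we have $\sup_h\mathbb E\,N\ge m^n$.*
2. *For every sequence $(a_m)$ there is a real analytic $\varphi\colon\mathbb R\to\mathbb R$ with the following property. For $v(x,\theta)=\varphi(x+\theta)$ on $(0,1)^2$ and every prime $m$, we have $N\ge a_m$ on a nonempty open set of data.*

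**Conjecture 1.** *For fixed $K$ and $\varepsilon>0$, the expectation of $N$ in Theorem 1.1 is $O(m^{n+\varepsilon})$.*

Our constants are not explicit. We also do not decide whether the particular models of Corollary 1.4 admit polynomial bounds for *all* data.

## 2 Preliminaries

For a vector or matrix, $|\cdot|$ denotes the largest absolute value of an entry. The letter $C$ stands for constants that depend only on the definable families under consideration.

By Cramer's rule, if $P$ is a matrix with $n$ rows and rank $n$, and $P_I$ is an $n\times n$ submatrix with largest absolute determinant, then
$$|P_I^{-1}P|\le1. \tag{2.1}$$

### 2.1 Definable families

We use four standard facts. The first three are in [10], and the last is in [3, 6].

- **(O1)** The members of a definable family of sets have at most $C$ connected components, and hence at most $C$ isolated points.
- **(O2)** The boundary of a definable subset of $\mathbb R^n$ is a null set. A definable map on $\mathbb R^n$ is $C^1$ outside a closed null set.
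- **(O3)** One can definably choose a point in each member of a definable family of nonempty sets.
- **(O4)** If $S_1,\ldots,S_t$ belong to a definable family of subsets of $\mathbb R^n$, then $\{i\mid x\in S_i\}$ takes at most $Ct^n$ values as $x$ ranges over $\mathbb R^n$.

All sets and functions that we integrate over or integrate are built from definable ones by countable operations, so they are measurable.

### 2.2 Integrals of Jacobians

**Lemma 2.1.** *For members $h_1,\ldots,h_n$ of a definable family of bounded functions on $\mathbb R^n$,*
$$\int_{\mathbb R^n}|\det(dh_1,\ldots,dh_n)|\,dx\ \le\ C\prod_i\|h_i\|_\infty .$$

*Proof.* Let $U$ be the open set on which $h=(h_1,\ldots,h_n)$ is $C^1$ with invertible derivative. The fibers of $h|_U$ are discrete, so they have at most $C$ points by (O1). By the area formula, the integral is at most $C\operatorname{vol}h(U)$. ∎

### 2.3 Values at points of small gradient

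The following is a simple case of Yomdin's quantitative Sard theorem [20].

**Lemma 2.2.** *Let $\phi$ range over a definable family of $C^1$ functions on open subsets of $(0,1)^p$. Then $S:=\{\phi(\theta)\mid|\nabla\phi(\theta)|\le1\}$ has at most $C$ components, each of length at most $C$.*

*Proof.* The first claim is (O1). By (O3), there is a map $y\mapsto\theta(y)$ on $S$ with $\phi(\theta(y))=y$ and $|\nabla\phi(\theta(y))|\le1$, and it belongs to a definable family. Extend it by zero. For almost all $y\in S$, the chain rule gives $1\le\sum_l|\theta_l'(y)|$. Integrating and applying Lemma 2.1 with $n=1$, we see that $S$ has measure at most $C$. ∎

### 2.4 Betti numbers and critical points

We need a variant of Milnor's argument [17]. Let $U_r\subseteq\mathbb R^n$ be the open ball of radius $r$ and put $\beta_r(x):=(r^2-\|x\|^2)^{-1}$. For a smooth definable $G\colon\mathbb R^n\to\mathbb R$, positive integers $r,\nu$, and $a\in U_1$, consider
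$$\Psi:=\nu G+\beta_r+\langle a,x\rangle\quad\text{on }U_r. \tag{2.2}$$
Its sublevel sets are compact. Let $N_{r,\nu,a}$ be the number of its nondegenerate critical points.

**Lemma 2.3.** *For almost all $a$, both $\sup_c b(\{G\le c\})$ and the number of strict local minima of $G$ are at most $\liminf_{r}\liminf_{\nu}N_{r,\nu,a}$.*

*Proof.* By Sard's theorem, for almost all $a$ the functions (2.2) are Morse for all $r$ and $\nu$. Fix such an $a$.

Put $S:=\{G\le c\}$ and $S_r:=S\cap\overline{U_r}$. Definable sets can be triangulated [10]. So $H_*(S)$ is finite dimensional, and $H_*(S_{r-1})\to H_*(S)$ is surjective for all large $r$. For the same reason, the compact set $S_r$ is a retract of an open neighborhood $V$.

Choose $\delta>0$ with $\{G\le c+\delta\}\cap\overline{U_r}\subseteq V$. Let $S'$ be the sublevel set of $\Psi$ at a regular value between $\nu(c+\delta/3)$ and $\nu(c+\delta/2)$. The function $\Psi-\nu G$ is bounded on $\overline{U_{r-1}}$ and at least $-r$ on $U_r$. Hence $S_{r-1}\subseteq S'\subseteq V$ for large $\nu$. The inclusion $S_{r-1}\to S$ thus factors as
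$$S_{r-1}\to S'\to V\to S_r\to S .$$
Therefore $b(S)\le b(S')$, and $b(S')\le N_{r,\nu,a}$ by the Morse inequalities.

Given finitely many strict local minima of $G$, surround them by disjoint closed balls on whose boundaries $G$ is larger than at the centers. For large $r$ and then large $\nu$, the function $\Psi$ has a local minimum inside each ball. ∎

## 3 Bounded perturbations of a definable equation

In this section, $T$ ranges over a definable family of maps from subsets of $\mathbb R^n\times(0,1)^n$ to $\mathbb R^n$. We call $(x,s)$ *regular* for $T$ if the following hold:

- $T$ is defined and $C^1$ near $(x,s)$;
- $\partial_sT(x,s)$ is invertible, and $M:=(\partial_sT)^{-1}$ satisfies $|M|\le1$ there.

At regular points we put $\alpha:=M\,\partial_xT$. No bound on $\partial_xT$ is assumed.

**Proposition 3.1.** *Fix the family of maps $T$ and a definable family of maps $\mathbb R^n\to[0,c]^n$, where $c\ge1$. Let $\gamma_1,\ldots,\gamma_t$ be members of the latter, $t\geq 1$. Let $W$ be the set of regular points $(x,s)$ of $T$ such that all $\gamma_j$ are $C^1$ near $x$ and*
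$$T(x,s)+\gamma_1(x)+\ldots+\gamma_t(x)=0 .$$
*Then*
$$\int_{(0,1)^n}\#\{x\mid(x,s)\in W\}\,ds\ \le\ C\,t^n .$$

Along $W$, the dependence of $s$ on $x$ may be complicated. So we first dominate $\alpha$ uniformly in $s$ by the differentials of a few functions of $x$ alone. The bases used for this are known as barycentric spanners [5].

### 3.1 Dominating the implicit derivative

For $\Gamma\ge1$ and $\Lambda>0$, let $W_{\Gamma,\Lambda}$ be the set of regular points of $T$ with $|T|\le\Gamma$ and $|\alpha|\le\Lambda$.

**Lemma 3.2.** *There are $2n^2$ functions $g_i\colon\mathbb R^n\to[-\Gamma,\Gamma]$ with the following property. For almost all $x$, and all $s$ with $(x,s)\in W_{\Gamma,\Lambda}$, each row of $\alpha(x,s)$ is a linear combination of the $dg_i(x)$ with coefficients in $[-2,2]$. As $T,\Gamma,\Lambda$ vary, the $g_i$ stay in one definable family.*

*Proof.* Fix $x$, and let $\mathcal A(x)$ be the set of all rows of all matrices $\alpha(x,s)$ with $(x,s)\in W_{\Gamma,\Lambda}$. This set is bounded. Let $d=d(x)$ be the dimension of its span.

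Choose $w_1,\ldots,w_d\in\mathcal A(x)$ spanning a parallelotope whose $d$-dimensional volume is at least half the supremum over all such choices. Replacing $w_e$ by an element $\sum_{e'}c_{e'}w_{e'}$ of $\mathcal A(x)$ multiplies this volume by $|c_e|$. Hence all elements of $\mathcal A(x)$ have coordinates in $[-2,2]$ with respect to the $w_e$.

By (O3), we may take $w_e$ to be a row of $\alpha(x,s^e(x))$, where $(x,s^e(x))\in W_{\Gamma,\Lambda}$ and $s^e$ is definable in $x$ and in all parameters. Put $y^e(x):=T(x,s^e(x))$, and put $s^e(x)=y^e(x)=0$ for $d(x)<e\le n$. Let the $g_i$ be the coordinates of the maps $s^e$ and $y^e$.

By (O2), near almost every $x$ the function $d$ is constant and the $s^e$ are $C^1$. For $e\le d$ the chain rule then gives
$$\alpha(x,s^e(x))=M(x,s^e(x))\,Dy^e(x)-Ds^e(x).$$
So $w_e$ is a combination of the differentials of the coordinates of $y^e$ and $s^e$, with coefficients in $[-1,1]$. The assertion follows. ∎

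### 3.2 Proof of Proposition 3.1

Near a point of $W$, the solution set of the equation is the graph of a $C^1$ map $s=s(x)$. Its derivative is $-\Delta$, where
$$\Delta:=\alpha+M\sum_jD\gamma_j .$$
Countably many such graphs cover $W$. For fixed $x$, the $s$ with $(x,s)\in W$ are isolated points of one fiber of $T(x,\cdot)$. By (O1), there are at most $C$ of them. The area formula therefore gives
$$\int_{(0,1)^n}\#\{x\mid(x,s)\in W\}\,ds\ \le\ C\int_{\mathbb R^n}\max_{s:\,(x,s)\in W}|\det\Delta(x,s)|\,dx, \tag{3.1}$$
where an empty maximum is zero.

On $W$ we have $|T|\le\Gamma:=ct$. Fix $\Lambda$, and let $\mathcal H$ be the list consisting of the functions $g_i$ of Lemma 3.2 and the $nt$ coordinates of the $\gamma_j$. Then
$$\sum_{h\in\mathcal H}\|h\|_\infty\le(2n^2+n)\,ct .$$
For almost all $x$ and all $s$ with $(x,s)\in W\cap W_{\Gamma,\Lambda}$, each row of $\Delta(x,s)$ is a combination of the $dh(x)$, $h\in\mathcal H$, with coefficients in $[-2,2]$. By multilinearity,
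$$|\det\Delta(x,s)|\ \le\ 2^n\sum_{h_1,\ldots,h_n\in\mathcal H}|\det(dh_1,\ldots,dh_n)(x)| .$$
The right-hand side does not involve $s$. By Lemma 2.1, its integral is at most $C\big(\sum_h\|h\|_\infty\big)^n\le Ct^n$, with a constant independent of $\Lambda$. Letting $\Lambda\to\infty$, monotone convergence bounds (3.1) by $Ct^n$. ∎

## 4 Random definable sums

### 4.1 Proof of Theorem 1.1

**Reductions.** It is enough to treat $q=1$. Indeed, the map
$$(x_1,\ldots,x_q)\mapsto(F(x_1),\ldots,F(x_q))$$
is a sum of the same kind in $nq$ unknowns, and it has exactly $N^q$ nondegenerate zeros. We may also assume $m>n$, since for bounded $m$ the number $N$ is bounded by (O1). Note that $K\ge1$.

Next, we may assume that $\partial_\theta v$ has rank $n$ everywhere. To achieve this, append to each $\theta_j$ an independent uniform $\tau_j\in(0,1)^n$, and replace $v$ by $v(x,\theta)+\delta\tau$, where $\delta>0$ is a new parameter of the family. The enlarged data form a $K$-sample. Nondegenerate zeros persist for small $\delta$. So by Fatou's lemma, a bound that is uniform in $\delta$ passes to the original sum.

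**Choosing $n$ coordinates.** Let $P$ be the $n\times mp$ matrix of derivatives of $F$ with respect to all coordinates of the data. It consists of the blocks $\partial_\theta v(x,\theta_j)$. For a set $I$ of $n$ columns, let $N_I$ be the number of nondegenerate zeros at which $|\det P_I|$ is largest among all $n\times n$ minors. Then $N\le\sum_IN_I$, and there are at most $(mp)^n$ sets $I$.

Fix $I$, and let $J$ be the set of indices $j$ whose block meets $I$. Write $s\in(0,1)^n$ for the coordinates of the data that are indexed by $I$. As $\#J\le n$, the joint density of $(\theta_j)_{j\in J}$ is at most $K^n$. It therefore suffices to prove that
$$\int_{(0,1)^n}N_I(s)\,ds\ \le\ C\,m^{3n} \tag{4.1}$$
for all fixed values of the other coordinates. We fix them from now on and write
$$F(x,s)=f(x,s)+\sum_{j\notin J}v(x,\theta_j).$$
Here $f$ is a sum of at most $n$ terms. So it belongs to a definable family that does not depend on $m$, and we call such families *fixed*.

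Let $\mathcal Z$ be the set of $(x,s)$ where $F$ vanishes and $|\det P_I|$ is largest. On $\mathcal Z$, the matrix $B:=P_I=\partial_sf$ is invertible. Hence $\mathcal Z$ is covered by countably many graphs of $C^1$ maps $x\mapsto s(x)$. Such maps send null sets to null sets. Thus, in proving (4.1), we may disregard the zeros whose $x$ lies in a given null set.

**A frame independent of $s$.** Consider the $x$ at which all $v(x,\theta_j)$ with $j\notin J$ are defined. At such an $x$, choose a set $I'$ of $n$ columns from the blocks $j\notin J$ with largest $|\det P_{I'}|$, breaking ties lexicographically. This divides the space of $x$ into at most $(mp)^n$ sets $X_{I'}$.

Fix $I'$ and put $A(x):=P_{I'}(x)$. We regard $A$ as a function on the open set where these $n$ columns are defined and independent. As such, it belongs to a fixed family. For $x\in X_{I'}$, two applications of (2.1) give
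$$|A(x)^{-1}\partial_\theta v(x,\theta_j)|\le1\quad\text{for }j\notin J, \tag{4.2}$$
$$|B(x,s)^{-1}A(x)|\le1\quad\text{for }(x,s)\in\mathcal Z. \tag{4.3}$$

**Clustering the summands.** Let $\phi_i(x,\theta)$ be the $i$th coordinate of $A(x)^{-1}v(x,\theta)$, and put
$$S_i(x):=\{\phi_i(x,\theta)\mid|\nabla_\theta\phi_i(x,\theta)|\le1\}.$$
We apply Lemma 2.2 with $x$ among the parameters. It yields a constant $c\ge1$ such that $S_i(x)$ has at most $c$ components, each of length at most $c$. Number them from left to right. Let $e_{i\kappa}(x)$ be the left endpoint of the $\kappa$th component, or $0$ if there is no such component.

Let $j\notin J$. If $\phi_i(x,\theta_j)$ is defined and lies in $S_i(x)$, let $\kappa_{ij}(x)$ be the number of its component, and put
$$\gamma_{ij}(x):=\phi_i(x,\theta_j)-e_{i\,\kappa_{ij}(x)}(x)\in[0,c].$$
For all other $x$, put $\kappa_{ij}(x)=\gamma_{ij}(x)=0$. By (4.2), the first case applies throughout $X_{I'}$.

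These definitions involve only $\theta_j$ and the parameters of $v$ and $A$. So the functions $e_{i\kappa}$, the maps $\gamma_j:=(\gamma_{ij})_{i\le n}$, and the sets $\{x\mid\kappa_{ij}(x)=\kappa\}$ all belong to fixed families. There are at most $Cm$ of these sets. By (O4), $X_{I'}$ splits into at most $Cm^n$ sets $Y$ on which all $\kappa_{ij}$ are constant.

Fix such a set $Y$, and let $\mu_{i\kappa}$ be the number of $j\notin J$ with $\kappa_{ij}=\kappa$ on $Y$. Define $T$ by
$$T_i(x,s):=\big(A(x)^{-1}f(x,s)\big)_i+\sum_{1\le\kappa\le c}\mu_{i\kappa}\,e_{i\kappa}(x).$$
Treating the $\mu_{i\kappa}$ as real parameters, we see that $T$ also belongs to a fixed family. By construction,
$$A(x)^{-1}F(x,s)=T(x,s)+\sum_{j\notin J}\gamma_j(x)\qquad\text{for }x\in Y. \tag{4.4}$$

**Conclusion.** By (O2), for $x\in Y$ outside a null set, the functions $A$, $e_{i\kappa}$ and $\gamma_j$ are $C^1$ near $x$. Let $(x,s)\in\mathcal Z$ for such an $x$. Then $T$ is $C^1$ near $(x,s)$, and $\partial_sT=A^{-1}B$. By (4.3), the point is regular for $T$. By (4.4), it lies in the set $W$ of Proposition 3.1, with $t=m-\#J$.

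Hence the zeros with $x\in Y$ contribute at most $Cm^n$ to the integral in (4.1). Summing over the at most $Cm^n$ sets $Y$ and the at most $(mp)^n$ sets $I'$ proves (4.1), and with it the theorem. ∎

### 4.2 Proof of Theorem 1.2

Take $G=R$ in (2.2). Then
$$\nabla\Psi(x)=\sum_{j=1}^m\Big(\nu\,\nabla_x\ell(x,\theta_j)+\tfrac1m\big(\nabla\beta_r(x)+a\big)\Big).$$
The summand belongs to a definable family on the domains $U_r\times Q$, with $r,\nu,a,1/m$ among the parameters. Theorem 1.1 gives $\mathbb E\,N_{r,\nu,a}^q\le C(Km^4)^{nq}$, uniformly in $r,\nu,a$.

Now let $a$ be uniform in $U_1$ and independent of the data. By Lemma 2.3, almost surely $L\le\liminf_r\liminf_\nu N_{r,\nu,a}$. Two applications of Fatou's lemma finish the proof. ∎

### 4.3 Proof of Theorem 1.3

Put $F:=\sum_jv(\cdot,\theta_j)$ and $G:=\frac12\|F\|^2$, so that $Z=\{G\le0\}$. The critical points of (2.2) correspond to the solutions $(x,y)\in U_r\times\mathbb R^k$ of
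$$\nu\,DF(x)^Ty+\nabla\beta_r(x)+a=0,\qquad F(x)-y=0 .$$
In the Jacobian matrix of this system, the Schur complement of the block $-I_k$ is the Hessian of $\Psi$. So the correspondence preserves nondegeneracy.

The left-hand side of the system is the sum over $j$ of
$$\Big(\nu\,D_xv(x,\theta_j)^Ty+\tfrac1m\big(\nabla\beta_r(x)+a\big),\ \ v(x,\theta_j)-\tfrac1m y\Big).$$
Theorem 1.1, applied in $n+k$ unknowns, gives $\mathbb E\,N_{r,\nu,a}^q\le C(Km^4)^{(n+k)q}$. We conclude as in Subsection 4.2. ∎

### 4.4 Proof of Corollary 1.4

Apply the semialgebraic diffeomorphism $t\mapsto\frac12\big(1+t/\sqrt{1+t^2}\big)$ to each coordinate of the data. Its derivative is $\frac12(1+t^2)^{-3/2}$, so we obtain a $2^pK$-sample in $(0,1)^p$.

For networks, the loss is smooth and definable in the real exponential field. The same holds for mixtures, once their open parameter domain is identified with $\mathbb R^n$. To do so, use the logarithms of the ratios of the weights, the means, and the Cholesky factors of the covariances with logarithmic diagonal entries.

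The assertions now follow from Theorem 1.2, and from Theorems 1.1 and 1.3 with $v=\nabla_x\ell$ and $k=n$. ∎

### 4.5 Proof of Proposition 1.5

For the first part, the $i$th equation involves only $x_i$. Almost surely, the $i$th coordinates of the data are distinct. Substitute $x_i=(\theta_j)_i+hu$ and multiply the equation by $h$. As $h\to0$, the left-hand side tends to $u/(u^2+1)$ in the $C^1$ norm on $[-1,1]$. So for small $h$, each equation has at least $m$ nondegenerate zeros, and $N\ge m^n$. Fatou's lemma gives the claim.

For the second part, choose for each prime $\varpi$ a power $d_\varpi\ge\max(a_\varpi,2)$ of $\varpi$, and put
$$\varphi(x):=\sum_\varpi e^{-d_\varpi^2}\cos(2\pi d_\varpi x).$$
This function is entire, so $v$ is a restricted analytic function. Let $m$ be prime and $\theta_j:=(j-\frac12)/m$. Summation over $j$ annihilates all frequencies that are not divisible by $m$. Therefore
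$$F(x)=\pm m\,e^{-d_m^2}\cos(2\pi d_mx).$$
This has $2d_m$ nondegenerate zeros in $(0,1)$, and they persist under small changes of the data. ∎

## References

1. C. Améndola, M. Drton, B. Sturmfels. Maximum likelihood estimates for Gaussian mixtures are transcendental. *MACIS 2015*. arXiv:1508.06958.
2. D. Armentano, J.-M. Azaïs, J. R. León. On a general Kac–Rice formula for the measure of a level set. arXiv:2304.07424.
3. M. Aschenbrenner, A. Dolich, D. Haskell, D. Macpherson, S. Starchenko. Vapnik–Chervonenkis density in some theories without the independence property, I. *Trans. Amer. Math. Soc.* 368 (2016).
4. P. Auer, M. Herbster, M. K. Warmuth. Exponentially many local minima for single neurons. *Advances in Neural Information Processing Systems* 8 (1996), 316–322.
5. B. Awerbuch, R. Kleinberg. Online linear optimization and adaptive routing. *J. Comput. System Sci.* 74 (2008).
6. S. Basu. Combinatorial complexity in o-minimal geometry. *Proc. London Math. Soc.* 100 (2010).
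7. S. Basu, A. Lerario, A. Natarajan. Zeroes of polynomials on definable hypersurfaces: pathologies exist, but they are rare. arXiv:1803.00539.
8. M. S. Bucarelli, G. A. D'Inverno, M. Bianchini, F. Scarselli, F. Silvestri. A topological description of loss surfaces based on Betti numbers. arXiv:2401.03824.
9. P. Bürgisser. Real zeros of mixed random fewnomial systems. *ISSAC 2023*.
10. L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
11. L. van den Dries, C. Miller. On the real exponential field with restricted analytic functions. *Israel J. Math.* 85 (1994).
12. A. A. Ergür, M. L. Telek, J. Tonelli-Cueto. On the number of real zeros of random sparse polynomial systems. Preprint, 2023.
13. J. Gwoździewicz, K. Kurdyka, A. Parusiński. On the number of solutions of an algebraic equation on the curve $y=e^x+\sin x$, $x>0$, and a consequence for o-minimal structures. *Proc. Amer. Math. Soc.* 127 (1999).
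14. A. G. Khovanskii. *Fewnomials*. American Mathematical Society, 1991.
15. A. Maillard, G. Ben Arous, G. Biroli. Landscape complexity for the empirical risk of generalized linear models. arXiv:1912.02143.
16. S. Mei, Y. Bai, A. Montanari. The landscape of empirical risk for nonconvex losses. *Ann. Statist.* 46 (2018).
17. J. Milnor. On the Betti numbers of real varieties. *Proc. Amer. Math. Soc.* 15 (1964).
18. E. D. Sontag. Critical points for least-squares problems involving certain analytic functions, with applications to sigmoidal nets. *Adv. Comput. Math.* 5 (1996), 245–268.
19. A. J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. *J. Amer. Math. Soc.* 9 (1996).
20. Y. Yomdin, G. Comte. *Tame Geometry with Application in Smooth Analysis*. Lecture Notes in Mathematics 1834, Springer, 2004.
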